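\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\bx{\mathbf{x}}
\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}
\def\me{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\begin{document}

\title{Ergodicity of the Fleming-Viot particle system\\ for an arbitrary birth and death process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Fleming-Viot particle system driven by an absorbed birth and death process is ergodic. It is ergodic for every number $N$ of particles if and only if the absorption time has moments of all orders. This condition is explicit in the rates, and it is strictly weaker than the existence of a quasi-stationary distribution. For a given $N$, a moment of order $CN\log^2N$ is sufficient and a moment of order $c\log N$ is necessary. The second order is optimal, and the first is optimal up to the logarithms. We also show that, for any $N\geq2$, the system is exponentially ergodic if and only if a quasi-stationary distribution exists.
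\end{abstract}

\section{Introduction}

Consider a birth and death process $X$ on $\N=\{0,1,2,\ldots\}$ which is absorbed at $0$ after an almost surely finite time $T_0$. A \textit{quasi-stationary distribution} (QSD) is a probability measure $\rho$ on $\N^*=\{1,2,\ldots\}$ such that
\begin{align*}
\P_\rho(X_t\in\cdot\mid t<T_0)=\rho\quad\text{for all }t\geq0.
\end{align*}
A standard tool for approximating such measures is the \textit{Fleming-Viot particle system}, in which $N$ copies of $X$ run independently and each absorbed copy restarts from the position of another one. One lets first $t$ and then $N$ go to infinity. This raises two problems \cite[Section~2.2]{GJ}: is the system ergodic for each $N$, and do its stationary empirical measures converge to the minimal QSD? Villemonais~\cite{V} answered both questions when the QSD is unique, and also under a Lyapunov condition for $N$ large enough.

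\me
This paper solves the first problem for all birth and death processes. One might expect the system to be ergodic exactly when there is a QSD to approximate. This is false. We prove that the three properties on each of the first two lines below are equivalent, as are the two on the last line.
\begin{center}
\begin{tabular}{l|l|l}
absorption time & process $X$ & particle system\\
\hline
$\sup_i\E_i(T_0)<\infty$ & has a unique QSD & uniformly ergodic\\
an exponential moment & has a QSD & exponentially ergodic\\
moments of all orders & & ergodic for every $N$
\end{tabular}
\end{center}
The first two lines hold for any fixed $N\geq2$. The last line is the main result. It shows that the system may be ergodic for every $N$ although no QSD exists. It also shows that, if some moment of $T_0$ is infinite, adding particles always ends up destroying ergodicity.

\me
Section~\ref{sec:BD} collects what we need about $T_0$ and expresses the moment condition in terms of the rates. In Section~\ref{sec:FV}, we state and prove the results on the particle system, including bounds on the number of moments required for a given $N$. Section~\ref{sec:sharp} tests these bounds on two families of processes.

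\section{Absorption times of birth and death processes}
\label{sec:BD}

The process $X$ has birth rates $b_i>0$ and death rates $d_i>0$ at $i\geq1$, and $0$ is absorbing. Its generator is
\begin{align*}
\cL g(i)=b_i\,(g(i+1)-g(i))+d_i\,(g(i-1)-g(i)),\quad i\geq1,
\end{align*}
and $T_j$ denotes the hitting time of $j$. We set $\pi_1=1$, $\pi_{i+1}=\pi_ib_i/d_{i+1}$ and
\begin{align*}
s(i)=\sum_{j=1}^i\frac1{\pi_jd_j},\qquad m(i)=\sum_{j=1}^is(j)\pi_j.
\end{align*}
Our only assumption is that $s(i)\to\infty$. It means that $X$ does not explode and is absorbed almost surely.

\me
The following facts are classical. We have $\cL s=0$ and $\P_i(T_j<T_0)=s(i)/s(j)$ for $i\leq j$. The mean time spent at $j\geq 1$ starting from $i$ is $G(i,j)=s(i\wedge j)\pi_j$. In particular, $S:=\sup_i\E_i(T_0)=\lim_i m(i)$. For $y\geq1$, the function $\varphi_y(i)=\sum_{j=1}^yG(i,j)$ satisfies
\begin{align}
\label{eq:phi}
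\cL\varphi_y=-\one_{\{1,\ldots,y\}},\qquad m(y)\,\frac{s(i\wedge y)}{s(y)}\leq\varphi_y(i)\leq m(y).
\end{align}
Thus $m(y)$ is the mean time spent in $\{1,\ldots,y\}$ starting from any $i\geq y$. We also use two known theorems, in which $p_t(i,j)=\P_i(X_t=j)$.

\begin{thm}[van Doorn~\cite{vD}; Ferrari, Kesten, Mart\'inez, Picco~\cite{FKMP}]
\label{thm:QSD}
The process $X$ has a QSD if and only if $\E_1(e^{\lambda T_0})<\infty$ for some $\lambda>0$. It has exactly one QSD if and only if $S<\infty$.
\end{thm}

\begin{thm}[Karlin, McGregor~\cite{KM1,KM2}]
\label{thm:KM}
The function $t\mapsto p_t(1,1)$ is the Laplace transform of a probability measure on $\R_+$. Moreover, for all $i,j\geq1$ and $t\geq 0$,
\begin{align*}
\pi_ip_t(i,j)=\pi_jp_t(j,i)\quad\text{and}\quad p_t(1,1)\,p_t(i,j)\geq p_t(1,j)\,p_t(i,1).
\end{align*}
\end{thm}

\noindent
The moments of $T_0$ can be read from $s$ and $m$.

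\begin{prop}
\label{prop:moments}
Let $p>1$. If $\E_1(T_0^p)<\infty$, then $m^p=O(s)$. If $m^p=O(s)$, then $\E_1(T_0^q)<\infty$ for all $0<q<p$. In particular, $T_0$ has moments of all orders if and only if $\log m(i)/\log s(i)\to0$.
\end{prop}

\begin{exa}
\label{ex:weak}
Let $b_i=1$ and $d_i=1+i^{-a}$ with $0<a<1$. Then $\log s(i)\asymp i^{1-a}$ for large $i$, and $i/2\leq m(i)\leq i^2$. Hence $T_0$ has moments of all orders. By~\eqref{eq:tail} below it has no exponential moment, so there is no QSD.
\end{exa}

\begin{exa}
\label{ex:lamperti}
Let $b_i=i$ and $d_i=i+\alpha$ with $\alpha>0$. Then $\pi_i\asymp i^{-1-\alpha}$, $s(i)\asymp i^{1+\alpha}$ and $m(i)\asymp i$. Hence $\E_1(T_0^p)$ is finite for $p<1+\alpha$ and infinite for $p>1+\alpha$.
\end{exa}

\begin{exa}
\label{ex:wells}
Let $b_i=L^{-i-q}$ and $d_i=L^{-i}$ with $L\geq2$ and $q>1$. Then $s(i)\asymp L^{qi}$ and $m(i)\leq4L^i$. Hence $\E_1(T_0^p)<\infty$ for $p<q$.
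\end{exa}

\noindent
We close the section with two lemmas and the proof of Proposition~\ref{prop:moments}.

\begin{lem}
\label{lem:slow}
If $i\geq y\geq1$, then $\P_i(T_0>m(y)/9)\geq2/3$.
\end{lem}

\begin{proof}
The function $g(i)=\E_i(e^{-\lambda T_0})$ is non-increasing. By the Markov property,
\begin{align*}
1-g(i)=\lambda\sum_{j\geq1}G(i,j)g(j)\geq\lambda\, m(i)\,g(i).
\end{align*}
With $\lambda=9/m(y)$, we get $\P_i(T_0\leq m(y)/9)\leq e\,g(i)\leq e/9<1/3$.
\end{proof}

\noindent
Under $\P_i$, the time $T_0$ has the continuous density $f_i(t)=d_1p_t(i,1)\leq d_1$. We write $f=f_1$ and $\eta=-f'/f$.

\begin{lem}
\label{lem:density}
The functions $f$ and $\eta$ are non-increasing on $(0,\infty)$, and $f_i/f$ is non-decreasing for every $i\geq1$. Consequently, for $u\geq t>0$ and $r\geq0$,
\begin{align}
\label{eq:shift}
f_i(u+r)\geq e^{-\eta(t)r}f_i(u),\qquad\P_i(T_0>t+r)\geq e^{-\eta(t)r}\,\P_i(T_0>t).
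\end{align}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:KM}, $f$ is non-increasing and log-convex, and
\begin{align*}
p_{t+r}(1,i)=\sum_{j\geq1}p_r(1,j)p_t(j,i)\geq\frac{p_t(1,i)}{p_t(1,1)}\,p_{t+r}(1,1).
\end{align*}
Since $\pi_if_i(t)=d_1p_t(1,i)$, the ratio $f_i/f$ is non-decreasing. This gives the first inequality in~\eqref{eq:shift}, and the second follows by integration in $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Lemma~\ref{lem:slow} and the strong Markov property at $T_i$ give
\begin{align}
\label{eq:tail}
\P_1(T_0>m(i)/9)\geq\frac{2s(1)}{3s(i)},
\end{align}
and Markov's inequality yields the first claim. Under $\P_1$, the state $j$ is visited with probability $s(1)/s(j)$, and the total time spent there is then exponential with mean $m(j)-m(j-1)$. If $m^p=O(s)$ and $1\leq q<p$, Minkowski's inequality gives
\begin{align*}
\E_1(T_0^q)^{1/q}\leq C\sum_{j\geq1}\frac{m(j)-m(j-1)}{s(j)^{1/q}}\leq C'\sum_{j\geq1}\frac{m(j)-m(j-1)}{m(j)^{p/q}}<\infty.
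\end{align*}
The last claim follows from the first two.
\end{proof}

\section{Ergodicity of the particle system}
\label{sec:FV}

Let $N\geq2$. The system takes its values $\bx=(x_1,\ldots,x_N)$ in $(\N^*)^N$ and obeys two rules:
\begin{itemize}
\item[-] the particles move as independent copies of $X$;
\item[-] a particle that jumps to $0$ is moved at once to the position of one of the $N-1$ others, chosen uniformly. We call this a \textit{rebirth}.
\end{itemize}
Rebirths occur at rate at most $Nd_1$, so the system is a non-explosive irreducible Markov chain. Let $\bx^{i,y}$ be $\bx$ with $x_i$ replaced by $y$, and let $\cL_i$ be $\cL$ acting on the $i$th variable. For $F$ defined on $\N^N$, the generator is
\begin{align}
\label{eq:generator}
\cL^NF(\bx)=\sum_{i=1}^N\cL_iF(\bx)+\frac{d_1}{N-1}\sum_{i:\,x_i=1}\ \sum_{j\neq i}\left(F(\bx^{i,x_j})-F(\bx^{i,0})\right).
\end{align}
We call the second sum the \textit{rebirth term}. We write $x^*=\max_ix_i$. Rebirths do not change this maximum, so it only moves by steps of $\pm1$.

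The system is \textit{ergodic} if it is positive recurrent. It is \textit{exponentially ergodic} if its law at time $t$, starting from $\bx$, is within total variation distance $C(\bx)e^{-\varepsilon t}$ of the stationary law, for some $\varepsilon>0$. It is \textit{uniformly ergodic} if $C$ can be taken constant.

\me
The model comes from \cite{BHIM,BHM}. On countable spaces, Ferrari and Mari\'c~\cite{FM} proved ergodicity under a Doeblin condition and noted the lack of general criteria. Ergodicity was then obtained for subcritical Galton-Watson processes~\cite{AFGJ} and, for large $N$, for the random walk with constant drift~\cite{AT}. For birth and death processes, it is proved in~\cite{V} when $S<\infty$, and when $\cL\phi\leq-\lambda_1\phi+C$ for some $\phi\to\infty$, with $\lambda_1>d_1$ and $N>\lambda_1/(\lambda_1-d_1)$. See~\cite{CV} for a Lyapunov criterion on general spaces and~\cite{T} for Brownian motion with drift. In all these works the driving process has a QSD. The related problem of extinction in finite time, for diffusions with a singular drift at $0$, is studied in~\cite{BBP}. A basic obstacle is that the system is not attractive~\cite{GJ}, so that monotone couplings are unavailable.

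\begin{thm}
\label{thm:main}
There are absolute constants $0<c<C<\infty$ such that, for every birth and death process $X$ as above and every $N\geq2$:
\begin{enumerate}
\item[(i)] if $\E_1\big(T_0^{\,CN\log^2N}\big)<\infty$, then the $N$-particle system is ergodic;
\item[(ii)] if the $N$-particle system is ergodic, then $\E_1\big(T_0^{\,c\log N}\big)<\infty$.
\end{enumerate}
In particular, the following are equivalent: the system is ergodic for every $N\geq2$; it is ergodic for infinitely many $N$; $T_0$ has moments of all orders; $\log m(i)/\log s(i)\to0$.
\end{thm}

\begin{thm}
\label{thm:exp}
Fix any $N\geq2$. The $N$-particle system is exponentially ergodic if and only if $X$ has a QSD. It is uniformly ergodic if and only if $X$ has a unique QSD.
\end{thm}

\begin{rem}
In Example~\ref{ex:weak}, the system is ergodic for every $N$ although there is no QSD. In Example~\ref{ex:lamperti} with $\alpha$ large, it is ergodic for small $N$ and not for large $N$. Section~\ref{sec:sharp} shows that $\log N$ is the right order in~(ii), and that the exponent in~(i) cannot be smaller than $N$. We make no attempt to optimize $c$ and $C$.
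\end{rem}

\begin{rem}
For two particles, Kwa\'snicki~\cite{K} identified the Green function as an invariant measure. Here this measure is $\pi_i\pi_js(i\wedge j)$, and its mass is $d_1\E_1(T_0^2)/2$. So the two-particle system is ergodic if and only if $\E_1(T_0^2)<\infty$. We do not know whether $\E_1(T_0^N)<\infty$ is sufficient for every $N$. The convergence of the stationary empirical measures as $N\to\infty$ is not addressed in this paper.
\end{rem}

\noindent
Subsection~\ref{sec:life} introduces our test functions and proves Theorem~\ref{thm:exp}. The two parts of Theorem~\ref{thm:main} are proved in Subsections~\ref{sec:suff} and~\ref{sec:nec}. Its last assertion then follows from Proposition~\ref{prop:moments}.

\subsection{Proof of Theorem~\ref{thm:exp}: test functions built from lifetimes}
\label{sec:life}

Given $\bx\in\N^N$, let $\tau_1,\ldots,\tau_N$ be independent, with $\tau_i$ distributed as $T_0$ under $\P_{x_i}$. We call them the \textit{lifetimes} of the particles. For a bounded Lipschitz function $H$ on $\R_+^N$, set $\widehat H(\bx)=\E\,H(\tau_1,\ldots,\tau_N)$. After a time $r$, the remaining lifetimes of independent absorbed copies are $(\tau_i-r)_+$. Differentiating at $r=0$, we get for $\bx\in(\N^*)^N$
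\begin{align}
\label{eq:flow}
\sum_{i=1}^N\cL_i\widehat H(\bx)=\E\,DH(\tau_1,\ldots,\tau_N),\quad\text{where }D=-\sum_{i=1}^N\partial_i.
\end{align}
This formula does not involve the rates, which is why no regularity of the rates is needed below. The following lemma weights each particle so that the rebirth term becomes non-positive.

\begin{lem}
\label{lem:weights}
Let $y\geq1$ and $\Lambda_y=18\log(N+1)/m(y)$. There are functions $\Gamma_1,\ldots,\Gamma_N:\N^N\to[N^{-2},1]$ with the following property. If $g:\N\to\R_+$ vanishes on $\{0,\ldots,y\}$, then $V(\bx)=\sum_ig(x_i)\Gamma_i(\bx)$ satisfies
\begin{align*}
\cL^NV(\bx)\leq\sum_{i=1}^N\left(\cL g+\Lambda_yg\right)(x_i)\,\Gamma_i(\bx).
\end{align*}
\end{lem}

\begin{proof}
Let $\kappa=\Lambda_y/2$ and $v(t)=(e^{\kappa t}\wedge(N+1)-1)/N\in[0,1]$. Then $v(0)=0$, and $v(t)=1$ for $t\geq m(y)/9$. Put $v_j=v(\tau_j)$ and
\begin{align*}
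\Gamma_i(\bx)=\E(Z_i^{-2}),\quad\text{where }Z_i=1+\sum_{j\neq i}v_j\in[1,N].
\end{align*}
The derivative of $v$ is at most $\kappa(v+1/N)$, so $D(Z_i^{-2})\leq2\kappa Z_i^{-2}$. Since $\Gamma_i$ does not depend on $x_i$, formula~\eqref{eq:flow} shows that $\sum_i\cL_iV$ satisfies the stated bound.

It remains to prove that the rebirth term is non-positive. Suppose that particle $k$ has jumped to $0$, and take the lifetimes of $\bx^{k,0}$, so that $v_k=0$. Let the $v_j'$ be independent copies of the $v_j$. In $\sum_{j\neq k}(V(\bx^{k,x_j})-V(\bx^{k,0}))$, the coefficient of $g(x_i)$, for $i\neq k$, is
\begin{align}
\label{eq:coef}
\sum_{j\neq i,k}\E\left((Z_i+v_j')^{-2}-Z_i^{-2}\right)+\E\left(2(Z_i+v_i')^{-2}-Z_i^{-2}\right).
\end{align}
For $j\neq i,k$, the number $v_j+v_j'$ is the midpoint of $2v_j$ and $2v_j'$. By convexity, $\E(Z_i+v_j')^{-2}\leq\E(Z_i+v_j)^{-2}$. We have $v_j/Z_i\leq1/2$, and $(1+p)^{-2}\leq1-p$ on $[0,1/2]$. Hence the sum in~\eqref{eq:coef} is at most $-\E(Z_i^{-2}(1-1/Z_i))$.

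If $g(x_i)>0$, then $x_i>y$ and $\P(v_i'=1)\geq2/3$ by Lemma~\ref{lem:slow}. Since $(1+p)^{-2}\leq1-3p/4$ on $[0,1]$, the last term in~\eqref{eq:coef} is at most $\E(Z_i^{-2}(1-1/Z_i))$. So \eqref{eq:coef} is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Start the system from $(i,1,\ldots,1)$. The first particle moves as $X$ until it reaches $1$. Hence
\begin{align}
\label{eq:domination}
\text{the hitting time of $(1,\ldots,1)$ dominates $T_1$ under $\P_i$.}
\end{align}
This hitting time has an exponential moment if the system is exponentially ergodic, and its mean is bounded in $i$ if the system is uniformly ergodic \cite[Chapter~6]{A}. Under $\P_1$, the time $T_0$ is a sum of a geometric number of holding times at $1$ and of excursions from $2$ to $1$. So $T_0$ has an exponential moment in the first case, and $S<\infty$ in the second. Theorem~\ref{thm:QSD} gives both ``only if'' statements.

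If $S<\infty$, uniform ergodicity is proved in~\cite[Section~3.2]{V}. It remains to treat the case where $S=\infty$ and $h(i)=\E_i(e^{\lambda T_0})$ is finite for some $\lambda>0$. The function $h$ increases to infinity, and $\cL h=-\lambda h$. Since $m(y)\to\infty$, we can choose $y$ with $\Lambda_y\leq\lambda/2$. Lemma~\ref{lem:weights} with $g=(h-h(y))_+$ gives
\begin{align*}
\cL^NV\leq-\frac\lambda2V+Nb_y\,g(y+1),\qquad V(\bx)\geq N^{-2}g(x^*).
\end{align*}
The Foster--Lyapunov criterion \cite[Theorem~6.1]{MT} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(i): the motion of the highest particle}
\label{sec:suff}

We bound the probabilities that the maximum goes down or up, uniformly in the positions of the other particles. We then compare it with a birth and death chain.

\me\textit{Step 1. Going down.}

\begin{lem}
\label{lem:down}
Let $1\leq y<z$, $A=m(z-1)/m(y)$ and $B=(8N^4A)^N$. Start the system from $\bx$ with $y<x^*<z$, and let $\sigma$ be the first time at which the maximum equals $y$ or $z$. Then $\E(\sigma)\leq4Nm(z-1)B$. If $s(z)\geq4Ns(x^*)$, then the maximum at time $\sigma$ equals $y$ with probability at least $1/B$.
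\end{lem}

\begin{proof}
Assume first that $s(z)\geq4Ns(x^*)$, and set $t_0=4Nm(z-1)$. Let $Y^1,\ldots,Y^N$ be independent absorbed copies of $X$ started from $\bx$. Let $Y^*$ be their maximum and $\varrho$ its hitting time of $\{0,z\}$. We have $\P(Y^*_\varrho=z)\leq1/4$ and $\E(\varrho)\leq Nm(z-1)$. Hence $\P(Y^*_{\varrho\wedge t_0}=0)\geq1/2$.

The process $\prod_i(1-\varphi_y(Y^i_t)/m(y))$ is non-negative, starts from $0$, and equals $1$ when $Y^*_t=0$. By~\eqref{eq:phi}, its drift is at most $\frac N{m(y)}\one_{1\leq Y_t^*\leq y}$. Dynkin's formula gives
\begin{align*}
\int_0^{t_0}\P(1\leq Y^*_t\leq y,\ t<\varrho)\,dt\geq\frac{m(y)}{2N}.
\end{align*}
So there are a time $t\leq t_0$ and an index $i$ such that $\P(E\cap E')\geq1/(8N^3A)$, where $E$ and $E'$ are the independent events
\begin{align*}
E&=\{1\leq Y^i<z\text{ on }[0,t],\text{ and }Y^i_t\leq y\},\\
E'&=\{Y^j<z\text{ on }[0,t]\text{ and }Y^j_t\leq y,\text{ for all }j\neq i\}.
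\end{align*}
For $r\leq t$, let $M_r=\P(E\mid Y^i_u,\,u\leq r)$. By the convexity of $u\log u$,
\begin{align}
\label{eq:entropy}
\E(\log M_r\mid E)=\E(M_r\log M_r)/\P(E)\geq\log\P(E).
\end{align}

Construct the system so that particle $j$ follows $Y^j$ until its absorption time $\tau_j$. On $E\cap E'$, we ask that each particle $j$ with $\tau_j\leq t$ be reborn on particle $i$, then stay in $\{1,\ldots,z-1\}$ until time $t$, and be at most $y$ at time $t$. Given $Y^1,\ldots,Y^N$, this has probability $\prod_{j:\tau_j\leq t}M_{\tau_j}/(N-1)$. When it happens, the maximum reaches $y$ before $z$ and by time $t_0$.

The times $\tau_j$, $j\neq i$, and the event $E'$ are independent of $Y^i$. We condition on them and apply Jensen's inequality and~\eqref{eq:entropy}. The probability of the above scenario is then at least
\begin{align*}
\P(E\cap E')\left(\P(E)/N\right)^{N-1}\geq1/B.
\end{align*}

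For the bound on $\E(\sigma)$, replace $b_{z-1}$ by $0$. This does not change $m$ or $\varphi_y$ on $\{0,\ldots,z-1\}$, and $z$ is never visited, so the argument applies to every $\bx$ with $y<x^*<z$. The modified and original systems can be coupled to agree until the latter reaches $z$. Hence $\P(\sigma\leq t_0)\geq1/B$ for every such $\bx$, and $\E(\sigma)\leq t_0B$.
\end{proof}

\me\textit{Step 2. Going up.} We set $\delta=1/(36\log(N+1))$.

\begin{lem}
\label{lem:up}
In the setting of Lemma~\ref{lem:down}, let $1\leq w<z$ satisfy $m(z-1)\leq(1+\delta)m(w)$. Then the maximum at time $\sigma$ equals $z$ with probability at most
\begin{align*}
\frac{3N^3}{s(z)}\left(s(x^*)+s(w)+s(w)\,\frac{\E(\sigma)}{m(w)}\right).
\end{align*}
\end{lem}

\begin{proof}
Let $g=0$ outside $\{w+1,\ldots,z\}$ and, for $w<i\leq z$, define recursively
\begin{align*}
g(i)=s(i)-s(w)-\Lambda_w\sum_{w<j<i}(s(i)-s(j))\,\pi_j\,g(j).
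\end{align*}
We have $\Lambda_w\sum_{w<j<z}\pi_js(j)\leq\Lambda_w\delta\, m(w)=1/2$. By induction,
\begin{align*}
(s(i)-s(w))/2\leq g(i)\leq s(i)-s(w),\quad w<i\leq z.
\end{align*}
Since $\cL(s-s(j))_+=\one_{\{j\}}/\pi_j$, we have $\cL g+\Lambda_wg=\one_{\{w\}}/\pi_w$ on $\{1,\ldots,z-1\}$. Let $V$ be given by Lemma~\ref{lem:weights} at level $w$.

To cancel the source at $w$, put $h(i)=s(i\wedge w)-s(w)\varphi_w(i)/m(w)$. By~\eqref{eq:phi},
\begin{align*}
-s(w)\leq h\leq0=h(0),\qquad\cL h\leq-\one_{\{w\}}/\pi_w+s(w)/m(w).
\end{align*}
In particular, the rebirth term of $\sum_ih(x_i)$ is non-positive. The non-negative function $\widetilde V=V+\sum_i(h(x_i)+s(w))$ thus satisfies $\cL^N\widetilde V\leq Ns(w)/m(w)$ as long as the maximum is below $z$. Initially, $\widetilde V\leq Ns(x^*)+Ns(w)$. When the maximum equals $z$, $\widetilde V\geq(s(z)-s(w))/(2N^2)$. If $P$ is the probability to be estimated, Dynkin's formula gives
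\begin{align*}
P\,(s(z)-s(w))\leq2N^3\left(s(x^*)+s(w)+s(w)\E(\sigma)/m(w)\right).
\end{align*}
It remains to add $P\,s(w)\leq s(w)$.
\end{proof}

\me\textit{Step 3. Summation over levels.} Let $R=(8N^4)^{6N}$ and define the levels
\begin{align*}
z_0=1,\qquad z_{k+1}=\min\{i:\ s(i)\geq R\,s(z_k)\}.
\end{align*}
For $k\geq1$, a \textit{stage at level $k$} starts with the maximum at $z_k$ and ends when it hits $z_{k-1}$ or $z_{k+1}$. Let $A_k$ and $B_k$ be the constants of Lemma~\ref{lem:down} for $y=z_{k-1}$ and $z=z_{k+1}$, and let $r_k=s(z_k)/s(z_{k+1})\leq1/R$. Whatever the configuration at its start, a stage ends downwards with probability at least $1/B_k$, and its mean duration is at most $4Nm(z_{k+1}-1)B_k$.

Let $\varepsilon_k=\one_{A_k>1+\delta}$. We apply Lemma~\ref{lem:up} with $w=z_k$ if $\varepsilon_k=0$, and with $w=z_{k+1}-1$ if $\varepsilon_k=1$. In both cases, $s(w)\leq R^{\varepsilon_k}s(z_k)$ and $\E(\sigma)/m(w)\leq8NB_k$. So the stage ends upwards with probability at most
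\begin{align*}
3N^3(2+8NB_k)R^{\varepsilon_k}r_k\leq B_k^2R^{\varepsilon_k}r_k.
\end{align*}
Now $B_k^3=R^{1/2}A_k^{3N}$ and $R^{\varepsilon_k}\leq A_k^{\log R/\log(1+\delta)}$. The ratio of the upward to the downward probability is therefore at most
\begin{align*}
\rho_k:=A_k^\gamma\,r_k^{1/2},\quad\text{where }\gamma=3N+\frac{\log R}{\log(1+\delta)}=O(N\log^2N).
\end{align*}

Start with the maximum at $z_1$ and stop when it hits $z_0$. Among the first $n$ stages, let $U_k$ and $D_k$ be the expected numbers of stages at level $k$ that end upwards and downwards, and put $U_0=1$. Then $U_k\leq\rho_kD_k$ and $D_k\leq U_{k-1}$. The expected number of stages at level $k$ is thus at most $B_kD_k\leq B_k\prod_{1\leq j<k}\rho_j$, for every $n$. By telescoping,
\begin{align*}
\prod_{1\leq j<k}A_j\leq\frac{m(z_k)^2}{m(1)^2},\qquad\prod_{1\leq j<k}r_j=\frac{s(z_1)}{s(z_k)}.
\end{align*}
Let $n\to\infty$. As the system does not explode, the mean time needed to reach $(1,\ldots,1)$ is at most a constant, depending on $N$ and $X$, times
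\begin{align}
\label{eq:series}
\sum_{k\geq1}m(z_{k+1}-1)^{2\gamma+2N+1}\,s(z_k)^{-1/2}.
\end{align}
Suppose that $\E_1(T_0^p)<\infty$ with $p=4(2\gamma+2N+1)$. By Proposition~\ref{prop:moments}, $m(z_{k+1}-1)^p=O(s(z_{k+1}-1))=O(s(z_k))$. The terms of~\eqref{eq:series} are then $O(s(z_k)^{-1/4})=O(R^{-k/4})$, and the series converges.

Finally, starting from $(1,\ldots,1)$, the system leaves the finite set $\{x^*<z_1\}$ in finite mean time. So the return time to $(1,\ldots,1)$ is integrable, which proves~(i).

\subsection{Proof of Theorem~\ref{thm:main}\,(ii): the law of the longest lifetime}
\label{sec:nec}

Assume that the system has a stationary distribution $\nu$. It is unique, hence exchangeable. We study the stationary density $a$ of the longest lifetime. On each time scale, we show that either $f$ decreases or $a/f$ increases by a fixed power of $N$. Since $a$ is bounded, this forces $f$ to decay fast.

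\me\textit{Step 1. The stationary equation for lifetimes.} Let $\bP$ be the joint law of $\bx\sim\nu$ and of its lifetimes. To describe a rebirth, take $J$ uniform in $\{1,\ldots,N-1\}$ and independent of the rest. Given $(\bx,J)$, let $\tau'$ be distributed as $\tau_J$ and independent of the lifetimes. Let $\bQ$ be $Nd_1$ times the joint law of all these variables, restricted to $\{x_N=1\}$. Integrals are denoted by $\bP[\cdot]$ and $\bQ[\cdot]$.

If $H$ is bounded, Lipschitz and symmetric, then $\widehat H$ and $\cL^N\widehat H$ are bounded, so $\nu(\cL^N\widehat H)=0$. By~\eqref{eq:generator} and~\eqref{eq:flow}, this reads
\begin{align}
\label{eq:stationary}
\bP[DH]+\bQ\big[H(\tau_1,\ldots,\tau_{N-1},\tau')-H(\tau_1,\ldots,\tau_{N-1},0)\big]=0.
\end{align}
\emph{Under $\bQ$, every function of the lifetimes is evaluated at $(\tau_1,\ldots,\tau_{N-1},0)$}, and the bracket above is written $H'-H$. The measure $\bQ$ is invariant under the exchange of $\tau_J$ and $\tau'$.

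Let $\ell=\max_i\tau_i$. Its density under $\bP$ is
\begin{align}
\label{eq:a1}
a(t)=\bP\Big[\sum_if_{x_i}(t)\prod_{j\neq i}\P_{x_j}(T_0\leq t)\Big].
\end{align}
It is continuous, positive on $(0,\infty)$ and at most $Nd_1$. By Lemma~\ref{lem:density}, $a/f$ is non-decreasing. Applying~\eqref{eq:stationary} to functions of $\ell$, we also find
\begin{align}
\label{eq:a2}
a(t)=\bQ(\ell\leq t<\tau').
\end{align}
This holds for all $t>0$ because both sides are continuous.

\me\textit{Step 2. The gain on one time scale.} We set $\kappa=\frac18\log N$.

\begin{lem}
\label{lem:gain}
There are absolute constants $M\geq4$ and $N_0$ such that, for $N\geq N_0$ and $t>0$,
\begin{align*}
t\,\eta(t)\leq\frac{\kappa}{2M}\quad\Longrightarrow\quad a(Mt)\geq e^\kappa a(t).
\end{align*}
\end{lem}

\begin{proof}
Multiplying all rates by $t$, we may assume that $t=1$. We take
\begin{align*}
K=222,\qquad\gamma=\frac1{216},\qquad\lambda=\frac{\gamma\kappa}{2(K+1)},\qquad M=2+\frac{4\kappa}{\lambda}.
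\end{align*}
Then $M$ is an absolute constant and $\eta(1)\leq\lambda$. We assume that $N$ is so large that $\lambda\geq1$. Put $\Omega=e^{\kappa/2}a(M)$. By~\eqref{eq:shift}, \eqref{eq:a2} and the monotonicity of $a/f$,
\begin{align}
\label{eq:Omega}
a(r)\leq\Omega\ \text{ for }1\leq r\leq M,\qquad\bQ(\ell\leq M,\ \tau'>1)\leq\Omega.
\end{align}

\me\emph{The test function.} Let $u(r)=(e^{\lambda(r-1)}-1)_+$ and $w(r)=e^{\kappa(r\wedge1)}$. Define
\begin{align*}
U=\sum_iu(\tau_i),\qquad W=\frac1N\sum_iw(\tau_i),\qquad\theta=W^\gamma,\qquad\zeta=(M-\ell)_+\wedge1,
\end{align*}
so that $1\leq\theta\leq W\leq e^\kappa$. We will apply~\eqref{eq:stationary} to
\begin{align*}
H=\frac{\zeta\theta}{\theta+U},\quad\text{and we write}\quad Y=\frac{\zeta\theta}{(\theta+U)^2}.
\end{align*}
The function $H$ is symmetric, Lipschitz and compactly supported. It compares $W$ with the weight $U$ of the lifetimes larger than $1$. Between rebirths, $\theta$ tends to decay faster than $U$, and at rebirths $U$ tends to grow faster than $\theta$. Both effects push $H$ down.

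\me\emph{Between rebirths.} Let $n=\#\{i:\tau_i>1\}$. Then $DU=-\lambda(U+n)$ and $DW=-\kappa(W-ne^\kappa/N)$. Using $UY\leq H$, we obtain
\begin{align}
\label{eq:DH}
DH\leq\lambda(U+n)Y-\gamma\kappa\,UY+\frac{\kappa e^\kappa}N\,nH+\frac{e^\kappa}{u(M-1)}\one_{M-1<\ell<M}.
\end{align}
We claim that
\begin{align}
\label{eq:nU}
\bP[nZ]\leq K\,\bP[UZ]\quad\text{for }Z=Y\text{ and }Z=H.
\end{align}
Condition on $\bx$ and on all lifetimes except $\tau_i$, and shift $\tau_i\in(1,1+1/\lambda]$ by $1/\lambda$. This changes neither $\theta$ nor $\zeta$, and it multiplies $\theta+U$ by at most $1+e^2\leq9$. By~\eqref{eq:shift}, it multiplies the density of $\tau_i$ by at least $1/e$. Since $u\geq1$ beyond $1+1/\lambda$,
\begin{align*}
\bP[Z;\tau_i>1]\leq(1+81e)\,\bP[Z;\tau_i>1+1/\lambda]\leq K\,\bP[u(\tau_i)Z].
\end{align*}
Summing over $i$ proves~\eqref{eq:nU}. We have $UH\leq e^\kappa\one_{1<\ell<M}$, so \eqref{eq:Omega}, \eqref{eq:DH} and~\eqref{eq:nU} give
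\begin{align*}
\bP[DH]\leq-\frac{\gamma\kappa}2\,\bP[UY]+\left(\frac{KM\kappa e^{2\kappa}}N+\frac{e^\kappa}{u(M-1)}\right)\Omega.
\end{align*}
Consider the event that $n=1$ and $1+1/\lambda<\ell<1+2/\lambda$. By~\eqref{eq:shift} and~\eqref{eq:a1}, its probability is at least $e^{-2}a(1)/\lambda$. On this event, $\zeta=1$ and $1\leq U\leq8$, so that $UY\geq e^{-\kappa}/81$. Since $(K+1)/(81e^2)>1/3$, $N=e^{8\kappa}$ and $u(M-1)=e^{4\kappa}-1$, we conclude that
\begin{align}
\label{eq:between}
\bP[DH]\leq-\tfrac13e^{-\kappa}a(1)+C_0\,e^{-3\kappa}\,\Omega,
\end{align}
with $C_0$ an absolute constant.

\me\emph{At a rebirth.} Write $u'=u(\tau')$, $w'=w(\tau')$, $u_J=u(\tau_J)$ and $w_J=w(\tau_J)$. A rebirth does not increase $\zeta$, adds $u'$ to $U$, and multiplies $\theta$ by a factor in $[1,1+\varepsilon]$, where $\varepsilon=\gamma w'/(NW)\leq1/2$. Set $\Theta=Hu'/(\theta+U+u')$. The change of $U$ alone lowers $H$ by $\Theta$. The change of $\theta$ then raises it by at most
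\begin{align*}
\varepsilon\,\frac{\zeta\theta\,(U+u')}{(\theta+U+u')^2}\leq\varepsilon\,UY+\frac\Theta2.
\end{align*}
Hence
\begin{align}
\label{eq:jump}
H'-H\leq\frac\gamma N\,UY\frac{w'}W-\frac\Theta2.
\end{align}
We compare both terms with $I=\bQ[UY]<\infty$. Averaging over $J$ gives
\begin{align}
\label{eq:average}
\bQ[u_JY]=\frac I{N-1},\qquad\bQ\Big[UY\frac{w_J}W\Big]\leq2I.
\end{align}
A tilde denotes the value of a quantity after the exchange of $\tau_J$ and $\tau'$. On $\{\tau_J\leq\tau'\}$, we have
\begin{align*}
W\leq\widetilde W\leq2W,\qquad\theta\leq\widetilde\theta\leq2\theta,\qquad\widetilde\zeta\leq\zeta,\qquad U\leq\widetilde U,\qquad U+u'\leq2\widetilde U.
\end{align*}
On this event, it follows that $\Theta\geq u'\widetilde Y/4$. Also $\Theta\geq u_JY/2$, because $u_J\leq u'$ and $u_J\leq U$. By the invariance of $\bQ$,
\begin{align*}
\frac I{N-1}=\bQ[u_JY;\,\tau_J\leq\tau']+\bQ[u'\widetilde Y;\,\tau_J<\tau']\leq6\,\bQ[\Theta].
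\end{align*}
Next, we split $\bQ[UYw'/W]$ according to three events that cover all cases.
\begin{itemize}
\item[-] On $\{\tau'\leq\tau_J\}$, we have $w'\leq w_J$. By~\eqref{eq:average}, the contribution is at most $2I$.
\item[-] On $\{\tau_J<\tau'\leq1\}$, we have $\widetilde U=U$ and $\widetilde\zeta=\zeta$, hence $UY/W\leq8\widetilde U\widetilde Y/\widetilde W$. By invariance and~\eqref{eq:average}, the contribution is at most $16I$.
\item[-] On $\{\tau'>1\}$, we use $UYw'/W\leq e^\kappa\one_{\ell\leq M}$. By~\eqref{eq:Omega}, the contribution is at most $e^\kappa\Omega$.
\end{itemize}
Since $18\gamma=1/12$, inequality~\eqref{eq:jump} yields
\begin{align}
\label{eq:at}
\bQ[H'-H]\leq\frac\gamma N\,(18I+e^\kappa\Omega)-\frac I{12N}\leq e^{-7\kappa}\,\Omega.
\end{align}
Inserting~\eqref{eq:between} and~\eqref{eq:at} in~\eqref{eq:stationary}, we get
\begin{align*}
a(1)\leq3(C_0+1)e^{-2\kappa}\Omega=3(C_0+1)e^{-3\kappa/2}a(M).
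\end{align*}
This is at most $e^{-\kappa}a(M)$ when $N$ exceeds an absolute constant.
\end{proof}

\me\textit{Step 3. Summation over time scales.} Let $N\geq N_0$ and $t_k=M^k$. For each $k\geq1$, one of two cases occurs.
\begin{itemize}
\item[-] If $t_k\eta(t_k)\leq\kappa/(2M)$, then $(a/f)(t_{k+1})\geq e^\kappa(a/f)(t_k)$, by Lemma~\ref{lem:gain} and because $f$ is non-increasing.
\item[-] Otherwise, $f(t_k)\leq e^{-\kappa/(4M)}f(t_{k-1})$, because $\eta$ is non-increasing.
\end{itemize}
One of these cases occurs for at least half of the indices $k\in\{1,\ldots,n\}$. Recall that $a/f$ is non-decreasing, $f$ is non-increasing and $a\leq Nd_1$. In either case, $f(t_{n+1})=O(e^{-\kappa n/(8M)})$. Therefore
\begin{align*}
f(t)=O(t^{-\beta})\ \text{ as }t\to\infty,\quad\text{with }\beta=\frac{\log N}{64M\log M},
\end{align*}
and $\E_1(T_0^p)<\infty$ for all $0<p<\beta-1$.

By~\eqref{eq:domination}, ergodicity also implies $\E_2(T_1)<\infty$, and hence $\E_1(T_0)<\infty$, for any $N\geq2$. Choose $c>0$ so small that $c\log N>1$ implies both $N\geq N_0$ and $c\log N<\beta-1$. Then $\E_1(T_0^{\,c\log N})<\infty$ for every $N\geq2$, which proves~(ii).

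\section{Optimality of the exponents}
\label{sec:sharp}

The gap between the two exponents of Theorem~\ref{thm:main} is not an artefact of the proofs.

\begin{prop}
\label{prop:sharp}
Let $N\geq2$.
\begin{enumerate}
\item[(a)] There is a process with $\E_1(T_0^{\,80\log N})=\infty$ whose $N$-particle system is ergodic.
\item[(b)] For every $0<p<N$, there is a process with $\E_1(T_0^p)<\infty$ whose $N$-particle system is not ergodic.
\end{enumerate}
\end{prop}

\noindent
Thus, for a fixed large $N$, no single moment condition is both necessary and sufficient.

\subsection{The case of linear rates}

We prove~(a) with Example~\ref{ex:lamperti}. Let $k=\lceil\log N/\log(3/2)\rceil\geq2$ and $\alpha=19k$. Then $1+\alpha<80\log N$, so the moment in~(a) is infinite. Put $M_j=\sum_ix_i^j$ and $V=M_{2k}/M_k\geq(x^*)^k/N$.

The rebirth term of $V$ is non-positive. Indeed, let $M_j$ and $V$ refer to the $N-1$ survivors. A rebirth on particle $j$ changes $V$ by
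\begin{align*}
\frac{x_j^k(x_j^k-V)}{M_k+x_j^k}\leq\frac{x_j^k(x_j^k-V)}{M_k+V},
\end{align*}
and the right-hand sides sum to $0$.

The function $V$ is smooth on $\R_+^N\setminus\{0\}$ and homogeneous of degree $k$. By Taylor's formula, as $x^*\to\infty$,
\begin{align*}
\sum_i\cL_iV=\sum_i\left(x_i\partial_i^2V-\alpha\,\partial_iV\right)+O\big((x^*)^{k-2}\big).
\end{align*}
Since $N^{1/k}\leq3/2$, H\"older's inequality gives $1/x^*\leq M_{j-1}/M_j\leq3/(2x^*)$ for $j\geq k$. Dropping the negative terms in $\partial_i^2V$ and using $M_k^2\geq M_{2k}$, we find
\begin{align*}
\sum_i\partial_iV&=kV\left(2\,\frac{M_{2k-1}}{M_{2k}}-\frac{M_{k-1}}{M_k}\right)\geq\frac{kV}{2x^*},\\
\sum_ix_i\partial_i^2V&\leq V\left(4k^2\,\frac{M_{2k-1}}{M_{2k}}+2k^2\,\frac{M_{2k-1}}{M_k^2}\right)\leq\frac{9k^2V}{x^*}.
\end{align*}
Hence $\cL^NV\leq-k^2V/(2x^*)+O((x^*)^{k-2})$, which is at most $-1$ outside a finite set. The system is ergodic by Foster's criterion~\cite{MT}.

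Together with Theorem~\ref{thm:main}\,(ii), this locates the transition in Example~\ref{ex:lamperti}. The same computation works for any $\alpha\geq19k$. So, for suitable absolute constants $c',C'>0$ and $\alpha\geq1$, the system is ergodic when $2\leq N\leq e^{c'\alpha}$ and is not ergodic when $N\geq e^{C'\alpha}$.

\subsection{The case of geometric rates}

We prove~(b) with Example~\ref{ex:wells}, where $\max(p,N-1)<q<N$ and $L\geq24N^2$ is large. Then $\E_1(T_0^p)<\infty$. Suppose that the system has a stationary distribution $\nu$. The \textit{flux} of a set of transitions is the mean rate at which they occur under $\nu$. All fluxes are finite because the rates are bounded.

Let $u_i>0$ be the flux of the jumps of the maximum from $i$ to $i+1$. It equals the flux from $i+1$ to $i$. Fix $i\geq2$. For $1\leq r\leq N$, let $E_r$ be the set of configurations with maximum $i$ and exactly $r$ particles at $i$. Let $F_r=r\,d_i\,\nu(E_r)$ be the flux of the downward jumps of these $r$ particles. Then
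\begin{align*}
F_1=u_{i-1},\qquad u_i=L^{-q}(F_1+\cdots+F_N).
\end{align*}

Let $r<N$. The fluxes into and out of $\{x^*<i\}\cup E_1\cup\cdots\cup E_r$ are equal, so the flux from $E_r$ to $E_{r+1}$ is at most $F_{r+1}+u_i$. This has two consequences. First, the flux out of $E_r$, and hence the flux into $E_r$, is at most $F_r+F_{r+1}+2u_i$. Second, a rebirth from $E_r$ leads to $E_{r+1}$ with probability at least $1/N$, so the flux of all rebirths from $E_r$ is at most $N(F_{r+1}+u_i)$.

The function $\Phi=\sum_j\varphi_{i-1}(x_j)$ takes its values in $[0,Nm(i-1)]$. On $E_r$, we have $\sum_j\cL_j\Phi=-(N-r)\leq-1$, and each rebirth contributes at most $m(i-1)$ to the rebirth term. The identity $\nu(\cL^N(\Phi\one_{E_r}))=0$ therefore gives
\begin{align*}
\nu(E_r)\leq3Nm(i-1)\,(F_r+F_{r+1}+u_i).
\end{align*}
Since $F_r\leq Nd_i\nu(E_r)$ and $d_im(i-1)\leq4/L$, we get $F_r\leq\varepsilon(F_{r+1}+u_i)$ with $\varepsilon=24N^2/L\leq1$. Iterating and using $F_N\leq L^qu_i$, we obtain
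\begin{align*}
u_{i-1}=F_1\leq(\varepsilon^{N-1}L^q+N)\,u_i\leq C_NL^{q-N+1}u_i,
\end{align*}
where $C_N$ depends only on $N$. If $L^{N-q}>C_N$, then $L^iu_{i-1}\to\infty$. But $L^iu_{i-1}=\nu(E_1)\leq1$. This contradiction proves~(b).

\end{document}
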